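\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of Siladi\'c's partition identity and its refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short bijective proof of Siladi\'c's partition identity and of its refinement by Dousse. Once a suitable staircase is subtracted, the difference conditions say only that a certain sequence increases, and the identity reduces to merging two sorted lists.
\end{abstract}

\section{Introduction}

By a partition of $n$ we mean a way of writing $n$ as a sum of positive integers, called parts, without regard to their order. Thus $3$ has the partitions $3$, $2+1$ and $1+1+1$. The first Rogers--Ramanujan identity~\cite{RR} says that $n$ has as many partitions into parts differing by at least $2$ as into parts congruent to $\pm1$ modulo $5$.

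Lepowsky and Wilson~\cite{LW} explained this identity through representations of an affine Lie algebra, and their method has since produced many others, such as those of Capparelli~\cite{Capparelli}. Siladi\'c~\cite{Siladic} obtained the following one from a module of type $A_2^{(2)}$.

\begin{theorem}[Siladi\'c]
\label{siladic}
Every $n$ has as many partitions into distinct odd parts as partitions with no part $2$ in which any two consecutive parts $\lambda\le\mu$ have difference $d=\mu-\lambda\ge5$ and satisfy, modulo $16$,
\begin{align*}
d=5&\Rightarrow\lambda+\mu\not\equiv\pm1,\pm5,\pm7, &
d=6&\Rightarrow\lambda+\mu\not\equiv\pm2,\pm6,\\
d=7&\Rightarrow\lambda+\mu\not\equiv\pm3, &
d=8&\Rightarrow\lambda+\mu\not\equiv\pm4.
\end{align*}
\end{theorem}

Dousse~\cite{Dousse1} refined this theorem, using eight $q$-difference equations and an induction in four cases. She later refined it further~\cite{Dousse2} with the weighted words of Alladi and Gordon~\cite{AG}. The work closest to ours is Konan's bijective proof~\cite{Konan1,Konan2}, which adapts Bressoud's algorithm for Schur's theorem~\cite{Bressoud} and applies to any number of colours. Konan fuses close pairs of odd parts into even parts, and then repeatedly crosses adjacent odd and even parts, changing their sizes at each crossing. A second iteration goes in the opposite direction, and one has to prove that the two are well defined and mutually inverse.

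The proof below needs neither recurrences nor crossings. It takes two ideas from Konan: to hold fixed the sequence of residues modulo $4$, an even part counting as two close odd parts, and to express the difference conditions through that sequence~\cite[Section~2.2]{Konan1}. Subtracting a minimal partition is also a classical device~\cite{Bressoud,AG}. Our contribution is a choice of coordinates in which all the difference conditions become the single chain $0\le w_1<\dots<w_k$ (Section~\ref{reformulation}), so that one merge of two sorted lists replaces both iterations (Section~\ref{merging}). The resulting map, assembled in Section~\ref{proof}, turns out to be Konan's; it is the description and the proof that are simpler.

We prove the identity in Dousse's refined form~\cite[Theorem~1.4]{Dousse1}. Call a partition \emph{admissible} if it has no part $2$ and any two consecutive parts $\lambda\le\mu$, with $d=\mu-\lambda$, satisfy
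\begin{equation}
\label{cond}
d\ge5\quad\text{and}\quad
\left\{
\begin{aligned}
d=5&\Rightarrow\mu\equiv1,4 \pmod 8,\\
d=6&\Rightarrow\mu\text{ is odd},\\
d=7&\Rightarrow\mu\not\equiv2,5 \pmod 8,\\
d=8&\Rightarrow\mu\not\equiv2,6 \pmod 8.
\end{aligned}
\right.
\end{equation}
Substituting $\lambda+\mu=2\mu-d$ shows that these are the conditions of Theorem~\ref{siladic}. The \emph{width} of a partition, or of any finite sequence of integers, is the number of its terms when the even ones are counted twice.

\begin{theorem}[Dousse]
\label{refinement}
For all $n\ge0$ and $k\ge1$, the number $A(k,n)$ of admissible partitions of $n$ of width $k$ equals the number $B(k,n)$ of partitions of $n$ into $k$ distinct odd parts.
\end{theorem}

\section{Reformulating the difference conditions}
\label{reformulation}

From now on parts are listed in increasing order. A \emph{staircase} of width $k$ is a sequence of odd integers
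\[
-1=s_0<s_1<\dots<s_k\qquad\text{with steps}\qquad g_p=s_p-s_{p-1}\in\{2,4\}.
\]
A \emph{filling} of the staircase is a tiling of the positions $1,\dots,k$ by labelled tiles of two kinds. Each tile defines a \emph{part}, and gives a \emph{height} $w_p$ to each position $p$ that it covers:
\[
\begin{array}{l|c|c|c|c}
\text{tile}&\text{positions}&\text{label}&\text{part}&\text{heights}\\\hline
\text{short}&p&a\in4\Z&a+s_p&w_p=a\\
\text{long}&p,\ p+1&b\in8\Z&b+s_p+s_{p+1}&w_p=b+s_p,\quad w_{p+1}=b+s_{p+1}
\end{array}
\]
The sum of the parts is therefore $s_1+\dots+s_k$ plus the sum of the labels. We call the filling \emph{increasing} if
\[
0\le w_1<w_2<\dots<w_k.
\]

\begin{lemma}
\label{encoding}
Every sequence of integers of width $k$ is the sequence of parts, read from left to right, of exactly one filling of exactly one staircase of width $k$.
\end{lemma}

\begin{proof}
Odd terms must come from short tiles and even terms from long tiles. Suppose that $s_{p-1}=\sigma$ is known. The possible values $\sigma+2,\sigma+4$ of $s_p$ represent each odd class modulo $4$ once. The possible values $2\sigma+6,2\sigma+8,2\sigma+10,2\sigma+12$ of $s_p+s_{p+1}$ represent each even class modulo $8$ once. So the next term of the sequence is obtained from exactly one choice of the next step or two steps, and of the label.
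\end{proof}

\begin{lemma}
\label{heights}
The parts of a filling list an admissible partition in increasing order if and only if the filling is increasing.
\end{lemma}

\begin{proof}
Since $s_1\in\{1,3\}$ and $s_1+s_2\in\{4,6,8,10\}$, the first part is positive and different from $2$ exactly when its label is nonnegative, that is, when $w_1\ge0$. Heights always increase inside a long tile. Now let $\lambda,\mu$ be the parts of two consecutive tiles, the first ending at position $p$, and put $d=\mu-\lambda$ and $\Delta=w_{p+1}-w_p$. It remains to show that \eqref{cond} holds if and only if $\Delta>0$.

\emph{Two short tiles.} For odd parts, \eqref{cond} says that $d\ge6$. As $d=\Delta+g_{p+1}$ and $\Delta\in4\Z$, this means $\Delta>0$.

\emph{Two long tiles}, with labels $b,b'$. For even parts, \eqref{cond} says that $d\ge8$, with equality only if $4\mid\mu$. Here
\[
d=b'-b+g_p+2g_{p+1}+g_{p+2},\qquad \Delta=b'-b+g_{p+1},\qquad \mu=b'+2s_{p+1}+g_{p+2}.
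\]
If $\Delta>0$, then $b'\ge b$, so $d\ge8$; equality forces the three steps to be $2$, whence $4\mid\mu$. If $\Delta\le0$, then $b'\le b-8$, so $d\le8$; equality forces the three steps to be $4$, whence $4\nmid\mu$.

\emph{A short tile $a$ and a long tile $b$.} Let $g,g'$ be the two steps between the three positions covered, in order. Then $d=\Delta+g+g'$, and modulo $8$,
\[
\begin{array}{lll}
\Delta=b+s_{p+1}-a,&\quad\mu=b+2s_{p+1}+g'\equiv g'+2\Delta&\quad\text{if the short tile is first,}\\
\Delta=a-b-s_p,&\quad\mu=a+s_p+g'\equiv g'-\Delta&\quad\text{if the long tile is first.}
\end{array}
\]
The difference $d$ is odd. If $d\ge9$ then $\Delta>0$, and if $d\le3$ then $\Delta<0$. For $d=5,7$ we list $\Delta$ and, in brackets, the two corresponding residues of $\mu$:
\[
\begin{array}{c|rrrr}
(g,g')&(2,2)&(2,4)&(4,2)&(4,4)\\\hline
d=5&1\ [4,1]&-1\ [2,5]&-1\ [0,3]&-3\ [6,7]\\
d=7&3\ [0,7]&1\ [6,3]&1\ [4,1]&-1\ [2,5]
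\end{array}
\]
The residues allowed by \eqref{cond} are exactly those with $\Delta>0$.
\end{proof}

\section{Merging two lists}
\label{merging}

We now show that an increasing filling can be recovered from its labels, and that these can be chosen freely.

\begin{lemma}
\label{merge}
Fix a staircase of width $k$. Recording the labels $U$ of the short tiles and $V$ of the long tiles is a bijection from its increasing fillings onto the pairs $(U,V)$ in which $U$ is a set of nonnegative multiples of $4$, $V$ is a multiset of nonnegative multiples of $8$, and $|U|+2|V|=k$.
\end{lemma}

\begin{proof}
Consider an increasing filling. If a tile starts at $p$, and $b$ labels the first long tile starting at $p$ or later, then
\begin{equation}
\label{key}
w_p<b+s_{p+1}.
\end{equation}
This is clear if the long tile starts at $p$. If it starts at $p+r$ with $r\ge1$, then $w_p,\dots,w_{p+r-1}$ are increasing multiples of $4$, so
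\[
w_p+4(r-1)\le w_{p+r-1}<b+s_{p+r}\le b+s_{p+1}+4(r-1).
\]

The short labels are heights, so they are nonnegative and strictly increasing. Let $b$ be a long label, and let the preceding long tile have label $b'$ and end at $p-1$; if there is none, take $b'=0$ and $p=1$. By \eqref{key},
\[
b'+s_{p-1}<w_p<b+s_{p+1}\le b+8+s_{p-1},
\]
so $b'\le b$. Hence the long labels are nonnegative and weakly increasing, and $(U,V)$ is a pair of the stated form.

Given any such pair, build a filling from left to right by the following rule.
\begin{quote}
Let $p$ be the first free position, and let $a\in U$ and $b\in V$ be the smallest unused labels. Place the short tile $a$ if $a<b+s_{p+1}$, and the long tile $b$ if $a>b+s_{p+1}$. When one list runs out, place the rest of the other in increasing order.
\end{quote}
There are no ties, as $s_{p+1}$ is odd. This filling is increasing. Indeed $w_1\ge0$; heights increase across two tiles of the same kind because the lists are sorted; and across two tiles of different kinds, the inequality required is the one tested when the first of them was placed.

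Finally, every increasing filling with labels $(U,V)$ obeys the rule. It uses each list in increasing order, so the tile starting at $p$ is $a$ or $b$. If it is $a$, then $a<b+s_{p+1}$ by \eqref{key}. If it is $b$, then $a$ is a later height, so $a>w_{p+1}=b+s_{p+1}$.
\end{proof}

\section{Proof of Theorem~\ref{refinement}}
\label{proof}

\subsection{The bijection}

By Lemma~\ref{encoding}, a sequence of odd integers $x_1,\dots,x_k$ can be written uniquely as $x_p=s_p+y_p$, with $s$ a staircase and $y_p\in4\Z$. As the steps are $2$ or $4$, we have $0<x_1<\dots<x_k$ if and only if $0\le y_1\le\dots\le y_k$. So a partition into $k$ distinct odd parts amounts to a staircase of width $k$ together with a multiset of $k$ nonnegative multiples of $4$.

Pair off the equal elements of this multiset. For each pair $y,y$ put $2y$ in $V$, and put the unpaired elements in $U$. This is a bijection onto the pairs $(U,V)$ of Lemma~\ref{merge}, and it preserves the sum of the elements. By Lemmas~\ref{encoding}, \ref{heights} and~\ref{merge}, the triples $(s,U,V)$ correspond bijectively to the admissible partitions of width $k$. On both sides, the number partitioned is $s_1+\dots+s_k$ plus the sum of the elements of $U$ and $V$. Hence $A(k,n)=B(k,n)$. \qed

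\medskip
Summing over $k$ gives Theorem~\ref{siladic}. For an example, take the partition $x=(3,5,9,15,21,23,29)$ of $105$. Then
\[
(s_1,\dots,s_7)=(3,5,9,11,13,15,17),\qquad y=(0,0,0,4,8,8,12),
\]
so $U=\{0,4,12\}$ and $V=\{0,16\}$. The rule places short $0$, short $4$, long $0$, short $12$, long $16$. The heights are $0,4,9,11,12,31,33$, and the admissible partition is $(3,9,20,25,48)$.

\subsection{Bounding the largest part}

Dousse deduces Theorem~\ref{refinement} from a finite identity~\cite[Theorem~4.1]{Dousse1}. We did not need that identity, but it too can be read off the bijection. Let $G_N(t,q)$ be the generating function for admissible partitions with no part greater than $N$, the empty one included, where $t$ marks the width and $q$ the sum.

\begin{corollary}
\label{finite}
For $m\ge1$ we have $G_{2m}(t,q)=(1+tq)\,G_{2m-3}(tq^2,q)$.
\end{corollary}

\begin{proof}
Let $L(x)$ be the largest part of the image of $x=(x_1<\dots<x_k)$. Let $j\ge2$ be the last index with $x_j-x_{j-1}\le4$, that is, with $y_j=y_{j-1}$. Then $b=2y_j$ is the largest element of $V$. Put
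\[
E=b+s_{k-1}+s_k=x_{j-1}+x_j+(s_{k-1}-s_{j-1})+(s_k-s_j).
\]
If there is no such $j$, put $E=-\infty$; in that case $x$ is its own image.

We claim that $L(x)=\max(x_k,E)$, and may assume that $j$ exists. If the last tile is long, then $L(x)=E$, and every $a\in U$ satisfies $a<w_{k-1}=E-s_k$. If instead $r\ge1$ short tiles follow the last long one, then $L(x)=s_k+\max U$, and this exceeds $E$ because
$\max U>b+s_{k-r}+4(r-1)\ge b+s_{k-1}$.
So $L(x)$ is the largest of $E$ and the numbers $s_k+a$ with $a\in U$. If $j<k$ then $\max U=y_k$, and if $j=k$ then $s_k+a\le x_k<E$. The claim follows.

For $p\ge2$, the step $g_p$ depends only on $x_p-x_{p-1}$. Adding $2$ to every part of $x$ therefore raises the odd number $x_k$ by $2$ and the even number $E$ by $4$. This turns the condition $L\le2m-3$ into $L\le2m$.

Next suppose that $x_1=1$ and $k\ge2$. Deleting the part $1$ changes neither $x_k$ nor $E$, unless $j=2$, when $E$ becomes $-\infty$. But in that case $0=y_2<\dots<y_k$, so $s_{k-1}\le1+4(k-2)\le1+y_k$ and $E\le x_k+1$. Thus the deletion never affects the condition $L\le2m$. The empty partition and $(1)$ are both counted by $G_{2m}$.

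The identity follows, since every partition into distinct odd parts arises from a unique such partition by adding $2$ to each part and then either adjoining a part $1$ or not.
\end{proof}

\section{Conclusion}

The bijection preserves the staircase, and hence the number of positions $p\ge1$ with $s_p\equiv1\pmod4$. In an admissible partition, a part congruent to $0$ or $1$ modulo $4$ covers one such position, a part congruent to $6$ modulo $8$ covers two, and any other part covers none. Among distinct odd parts, these positions correspond to the parts congruent to $1$ modulo $4$. So the same argument proves the finer refinement in~\cite{Dousse2}.

In our coordinates, Konan's fusion of close parts is the pairing of equal $y_p$, and his crossing exchanges two adjacent tiles without changing the staircase or the labels. By Lemma~\ref{merge}, any sequence of such exchanges that reaches an admissible partition reaches ours, which is why the two maps agree. One may ask whether other iterative proofs in the style of Bressoud reduce to a single merge in the same way.

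\end{document}
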